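# A saturation rule for stochastic matching

Claude

*Autonomous unpublished manuscript*

## Abstract

Bušić, Gupta and Mairesse ended their study of the bipartite matching model with three questions. Are FIFO and random matching always maximally stable? How can the stability regions of priority policies and of Match the Shortest be computed? What better conditions guarantee stability under all policies? We answer all three, except for the part about Match the Shortest. The answers also hold for the matching model on general graphs.

The main tool is an exact stability criterion for a class of policies that includes FIFO, LIFO, random matching, Match the Longest and all priorities. Make one queue infinite, or one customer queue and one server queue in the bipartite model. The system is stable if and only if every such saturated system has negative drift.

We deduce that FIFO and random matching are maximally stable on every graph, with a pathwise bound that holds for arbitrary stationary ergodic arrivals. For priority policies, the drift can be approximated in randomized polynomial time. We also characterize the arrival laws for which the buffer empties in finite mean time under every greedy policy, and the graphs on which every greedy policy is maximally stable.

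## 1. Introduction

### 1.1 The models

Let $G=(V,E)$ be a finite connected simple graph with $d\ge2$ vertices, called classes. Items of adjacent classes are *compatible*. For $U\subseteq V$, let $N(U)$ be the set of neighbours of $U$, and let $N[U]=U\cup N(U)$. At each integer time $t$ a batch $B_t$ arrives.

* In the **bipartite model** [4], $G$ has sides $C$ (customers) and $S$ (servers). A batch consists of one customer and one server, whose classes may be dependent. We exclude complete bipartite graphs, where nobody waits.
* In the **general model** [10], a batch is a single item.

Matching is greedy. An arriving item that finds compatible items in the buffer is matched with one of them, chosen by the *policy*, and both leave. If the two items of a batch are compatible and neither finds a partner in the buffer, they leave together. All other arrivals join the buffer.

The *state* $x$ is the list of waiting classes in order of arrival, with separate lists for customers and servers in the bipartite model. For a policy that uses only queue lengths, the state is the vector of queue lengths. The classes present always form an independent set. We write $x(U)$ for the number of items with class in $U$, and $|x|=x(V)$.

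A state of the bipartite model is *balanced* if $x(C)=x(S)$. The model lives on balanced states, and unbalanced ones serve only for comparisons. In the general model every state is called balanced.

The *input* is a stationary ergodic sequence $(B_t,\omega_t)_{t\in\mathbb Z}$, where $\omega_t$ is the randomness used by the policy. We assume $\lambda(v):=\mathbb P(v\in B_1)>0$ for every $v$. Let $X_{r,t}(x)$ be the state at time $t$ when the state at time $r$ is $x$, and let $X_n=X_{0,n}$.

In the *i.i.d. case* the batches are i.i.d. with law $\mu$, and $(\omega_t)$ is an independent i.i.d. sequence. As in [4], the model is then *stable* if the chain has a stationary law that attracts every balanced initial state in the Cesàro sense. A necessary condition for stability ([4, Lemma 3.2], [10]) is

$$\textbf{NCond:}\qquad \lambda(U)<\lambda(N(U)).$$

Here $U$ ranges over the nonempty proper subsets of $C$ and of $S$ in the bipartite model, and over the nonempty independent sets in the general model. A policy is *maximal* if NCond is also sufficient.

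### 1.2 Previous results

Match the Longest (ML) is maximal in both models [4, 10]. So are its max-weight generalizations in the general model [8].

FIFO was first studied in [5]. It is maximal in the bipartite model when customers and servers form two *independent* i.i.d. sequences [1, 2]. It is also maximal in the general model with i.i.d. arrivals [6, 13]. These proofs use product-form stationary laws. Stationary regimes for ergodic input are constructed in [12] under additional hypotheses.

To my knowledge, the maximality question of [4] has remained open for FIFO with a general law $\mu$. It has also remained open for RANDOM, which picks a compatible waiting *item* uniformly. (The "random" policies of [12, 14] are random priorities, which are different.)

Priority policies need not be maximal [4, 10]. Moyal and Perry [15] proved an instability criterion by studying the system with one long queue. They found exact regions for particular priorities on the 5-cycle and on the paw, a triangle with a pendant edge. I know of no previous necessary and sufficient condition valid on arbitrary graphs.

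For stability under all policies, [4] gives a sufficient condition, SCond, which on some graphs no law satisfies. Recent work on hypergraphs [11, 16] treats the different question of whether *some* policy is stable.

### 1.3 Results

Write $x\lessdot y$ if $x$ is obtained from $y$ by deleting one item. If $x$ contains an item compatible with $v$, let $x\ominus v$ be $x$ without the item that an arriving $v$ chooses. A policy is **consistent** if:

* **(C1)** the choice depends only on $v$, on $\omega$, and on the substate of items compatible with $v$;
* **(C2)** for each $\omega$, if $x\lessdot y$ and $x\ominus v$ is defined, then $x\ominus v\lessdot y\ominus v$.

Condition (C2) holds whenever an extra item either is chosen itself or leaves the choice unchanged. So FIFO and LIFO are consistent.

So is every **index policy**. Here an arriving $v$ picks the nonempty compatible class $a$ that maximizes a real index $\varphi_{va}(x(a),\omega)$. The index is nondecreasing in $x(a)$, and ties are broken in a fixed order. Examples are:

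* priorities, fixed or random, where $\varphi_{va}(k,\omega)$ does not depend on $k$;
* ML, where $\varphi_{va}=k+\omega_{va}$ with independent $\omega_{va}$ uniform on $(0,1)$;
* RANDOM, where $\varphi_{va}=k/\omega_{va}$ with independent standard exponential $\omega_{va}$.

An index policy is *unbounded* if $\varphi_{va}(k,\omega)\to\infty$ as $k\to\infty$, for all $v,a,\omega$. ML and RANDOM are unbounded.

A **ray** is a singleton $R=\{v\}$ in the general model, and an incompatible customer–server pair $R=\{c,s\}$ in the bipartite model. Let $k\mathbf 1_R$ be the state with $k$ items of each class in $R$. For a consistent policy put

$$D^R_{r,t}=\lim_{k\to\infty}\big(|X_{r,t}(k\mathbf 1_R)|-k|R|\big),\qquad \gamma_R=\inf_{n\ge1}\frac{\mathbb E D^R_{0,n}}n,\qquad \gamma=\max_R\gamma_R .$$

Section 2 shows that the limit exists and that $D^R_{0,n}/n\to\gamma_R$ almost surely. Thus $\gamma_R$ is the drift of the buffer size when the queues in $R$ are infinite.

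**Theorem 1 (saturation rule).** Let the policy be consistent and the input stationary ergodic.

(a) From every balanced state, $|X_n|/n\to\max(\gamma,0)$ almost surely.

(b) If $\gamma<0$, there is a finite sequence $(Z_n)$, jointly stationary with the input, such that almost surely $|X_{r,n}(\emptyset)|\le Z_n$ for all $r\le n$. For every balanced $x$, also $|X_n(x)|\le Z_n$ for all large $n$.

(c) In the i.i.d. case, the model is stable **if and only if** $\gamma<0$. The time to empty and the stationary buffer size then have exponential tails.

No ergodicity of the saturated systems is assumed, and (c) includes the critical case $\gamma=0$.

For an independent set $I$ put

$$\Delta_I=\max\{\lambda(J)-\lambda(N(J)):\ J\supseteq I\text{ independent}\},$$

and let $\Delta=\max_R\Delta_R$, the maximum being over rays. Lemma 2 below shows that NCond is equivalent to $\Delta<0$.

**Theorem 2 (FIFO and RANDOM are maximal).** For FIFO and for every unbounded index policy, $\gamma=\Delta$ under every stationary ergodic input. In particular these policies are maximal in both models, on every graph. For stationary ergodic input, NCond implies the bound of Theorem 1(b).

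For a fixed priority policy and i.i.d. input, let

$$P_n^R(\mu)=\mathbb E|X_n(n\mathbf 1_R)|-n|R|.$$

This is an explicit polynomial in $\mu$ with integer coefficients.

**Theorem 3 (priorities).** Consider any fixed priority policy with i.i.d. input.

(a) The model is stable if and only if, for every ray $R$, there is an $n$ with $P^R_n(\mu)<0$.

(b) If $n$ is a cube, then $0\le P_n^R(\mu)/n-\gamma_R\le 13\,d\,n^{-1/3}$. Given samples from $\mu$, one can compute $\gamma$ to within $\varepsilon$, with probability at least $1-\eta$, in time polynomial in $d$, $1/\varepsilon$ and $\log(1/\eta)$.

(c) The set $\{\mu:\gamma=0\}$ is closed and Lebesgue-null. A deterministic algorithm decides stability for every rational $\mu$ outside it.

A priority model is a random walk whose steps depend only on which coordinates are positive. For general walks of that kind, stability is undecidable [7].

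A *Markov policy* is any rule whose choices depend on the current state, the batch and $\omega_t$. This includes all admissible policies of [4]. In the i.i.d. case, call a Markov policy *strongly stable* if the mean time to reach $\emptyset$ is finite from every balanced state. This implies stability. The two notions agree for irreducible chains, hence in the general model and whenever $\mu$ has full support.

Let $M(x,b)$ be the set of queue-length vectors that can result from $x$ when batch $b$ arrives. Put

$$(Th)(x)=\sum_b\mu(b)\max_{y\in M(x,b)}h(y),\qquad \ell(x)=|x|,\qquad Q^R_n=(T^n\ell)(n\mathbf 1_R)-n|R| .$$

Let $\mathrm{SCond}_n$ be the condition that $Q_n^R<0$ for all rays $R$. Its first level, $\mathrm{SCond}_1$, is the condition SCond of [4].

**Theorem 4 (all policies).** For i.i.d. input the following are equivalent.

(i) Every Markov policy is strongly stable.

(ii) $\mathrm{SCond}_n$ holds for some $n$.

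(iii) There are $\varepsilon>0$ and a function $g$, with $g-\ell$ bounded, such that $Tg\le g-\varepsilon$ on nonempty balanced states.

In a bipartite graph, call a path $v\,u\,a\,b\,w\,z$ on six distinct vertices *forbidden* if its only chord, if any, is $uw$.

**Theorem 5 (graphs on which all policies are maximal).**

(a) In the bipartite model, every Markov policy is maximal if and only if $G$ has no forbidden path.

(b) In the general model with $G$ non-bipartite, every Markov policy is maximal if and only if $G$ is complete multipartite.

In (b), sufficiency is due to [10]. Necessity was proved in [15] for graphs with an induced paw or 5-cycle, and the remaining graphs were left open there.

**Sources of the ideas.** Non-expansiveness of priorities and ML is due to [12, 14, 15]. The related sub-additivity of FIFO and LIFO appears in [1, 12, 14]. Saturation was used to prove instability in [4, 15]. The name and spirit of Theorem 1 come from the saturation rule of Baccelli and Foss [3] for monotone separable networks.

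The additional observation here is that non-expansiveness makes the increment of the buffer size a *nonincreasing* function of the initial state. Among large states, the rays are therefore the worst.

## 2. Four lemmas

Let $\operatorname{dist}(x,y)$ be the least number of single-item insertions and deletions leading from $x$ to $y$ through states. For queue-length vectors this is the $\ell^1$ distance. Always $\big||x|-|y|\big|\le\operatorname{dist}(x,y)$, and one step of the dynamics moves the state by at most 2.

**Lemma 1.** Under a consistent policy, let $f$ be the one-step map given by some $\omega$ and some batch. The batch may be empty, a single item, or a customer–server pair. Then $\operatorname{dist}(f(x),f(y))\le\operatorname{dist}(x,y)$. Consequently, if $x$ is obtained from $y$ by deletions,

$$|X_{r,t}(y)|-|y|\ \le\ |X_{r,t}(x)|-|x|. \tag{1}$$

*Proof.* It suffices to treat $x\lessdot y$. First let a single item $v$ arrive.

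* If it finds a partner in both states, then $f(x)\lessdot f(y)$ by (C2).
* If it finds a partner in neither, it is appended to both, and $f(x)\lessdot f(y)$.
* Otherwise it takes the extra item of $y$, and $f(y)=x\lessdot f(x)$.

Now let a pair $\{c,s\}$ arrive. By symmetry assume that the extra item is a customer. By (C1), $c$ takes the same waiting server in both states, or none in both. If $s$ finds a waiting partner in both states or in neither, then $f(x)\lessdot f(y)$ as before.

Otherwise $s$ takes the extra item in $y$ and finds nothing in $x$. If $c$ and $s$ then leave together in the system started from $x$, the state $f(y)$ is $f(x)$ with $c$ appended. If not, $f(x)$ is $f(y)$ with $s$ appended.

Finally, $|X_{r,t}(y)|\le|X_{r,t}(x)|+\operatorname{dist}(x,y)$ and $\operatorname{dist}(x,y)=|y|-|x|$, which gives (1). ∎

By (1), the sequence defining $D^R_{r,t}$ is nonincreasing in $k$. It is bounded by $2(t-r)$ in absolute value, so it converges. Comparing with $k=0$ gives

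$$D^R_{r,t}\le|X_{r,t}(\emptyset)|. \tag{2}$$

For $r\le t\le n$, the state $X_{r,t}((k+t-r)\mathbf 1_R)$ contains $k\mathbf 1_R$. Applying (1) at time $t$ and letting $k\to\infty$ gives

$$D^R_{r,n}\le D^R_{r,t}+D^R_{t,n}. \tag{3}$$

By Kingman's subadditive ergodic theorem, $D^R_{0,n}/n\to\gamma_R$ almost surely and in $L^1$.

Two i.i.d. inputs with laws $\mu,\mu'$ can be coupled so that each batch differs with probability $d_{TV}(\mu,\mu')$. Each difference increases the distance between the two systems by at most 4. So, from a common initial state,

$$\big|\mathbb E_\mu|X_n|-\mathbb E_{\mu'}|X_n|\big|\le4n\,d_{TV}(\mu,\mu'). \tag{4}$$

In particular $\gamma_R$ is Lipschitz in $\mu$. None of these facts uses the positivity of $\lambda$.

Let $A_n(U)$ be the number of arrivals with class in $U$ at times $1,\dots,n$. For an independent set $J$, put $L_J(x)=x(J)-x(N(J))$. Let $M_n^J$ be the number of items with class in $N(J)$ that are matched by time $n$ with an item whose class is outside $J$.

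**Lemma 2.** Under any policy,

$$L_J(X_n)=L_J(X_0)+A_n(J)-A_n(N(J))+M^J_n. \tag{5}$$

Hence $\gamma_R\ge\Delta_R$ and $Q^R_n\ge n\Delta_R$. Moreover, NCond is equivalent to $\Delta<0$.

*Proof.* A match that removes an item of $J$ also removes one of $N(J)$. This gives (5). The two inequalities follow on starting from $k\mathbf 1_R$ and taking $J\supseteq R$, since $L_J(X_0)=|X_0|$ and $L_J(X_n)\le|X_n|$.

The equivalence is immediate in the general model. In the bipartite model, an independent set containing a ray is the union of nonempty proper subsets of $C$ and of $S$. Adding their two NCond inequalities gives $\Delta<0$.

Conversely, let $\Delta<0$ and $\emptyset\ne U\subsetneq C$. If $N(U)=S$, then $\lambda(U)<1=\lambda(N(U))$. Otherwise $J=U\cup(S\setminus N(U))$ is independent and contains a ray, so

$$0>\lambda(J)-\lambda(N(J))\ge2\lambda(J)-2=2\big(\lambda(U)-\lambda(N(U))\big).$$

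Subsets of $S$ are symmetric. ∎

The next lemma is essentially in [4, Section 4]. We include a short proof.

**Lemma 3.** In the i.i.d. case under NCond, $\emptyset$ is reachable from every balanced state under every Markov policy.

*Proof.* It suffices to reach a smaller state from any nonempty balanced $x$. In the general model one compatible arrival does this.

In the bipartite model, suppose that no smaller state is reachable. Consider only steps in which the arriving server finds a waiting customer. In such a step the arriving customer must join the buffer, so the waiting servers do not change.

Let $U$ be the set of customer classes occurring in $x$ or in states reachable from $x$ by such steps. It contains no neighbour of the waiting servers, so $\emptyset\neq U\ne C$. Every batch $\{c,s\}$ of positive probability with $s\in N(U)$ has $c\in U$. Hence $\lambda(N(U))\le\lambda(U)$, contradicting NCond. ∎

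**Lemma 4.** Suppose $|q_{t+1}-q_t|\le2$ for all $t$, and $q_{t+m}-q_t\le\xi_t$ for $r\le t<n$. Then

$$q_n\le q_r+2m+\frac1m\sum_{t=r}^{n-1}\xi_t .$$

*Proof.* We have

$$\sum_{t=r}^{n-1}(q_{t+m}-q_t)=\sum_{j=0}^{m-1}(q_{n+j}-q_{r+j})\ge m(q_n-q_r)-2m^2 .\qquad ∎$$

## 3. Proof of the saturation rule

### Parts (a) and (b)

Fix $m,k\ge1$. Put $K=2dk$ and

$$\xi_t=\max_R\big(|X_{t,t+m}(k\mathbf 1_R)|-k|R|\big),\qquad \Xi_{r,n}=\frac1m\sum_{t=r}^{n-1}\xi_t,\qquad \alpha=\frac{\mathbb E\xi_0}m .$$

The sequence $(\xi_t)$ is bounded, stationary and ergodic. As $k\to\infty$, $\alpha$ tends to $\mathbb E\max_RD^R_{0,m}/m$. As $m\to\infty$, this tends to $\gamma$, because there are finitely many rays. So $\alpha$ can be made arbitrarily close to $\gamma$.

Every balanced state of size at least $K$ contains $k\mathbf 1_R$ for some ray $R$. By (1),

$$|X_t|\ge K\quad\Longrightarrow\quad|X_{t+m}|-|X_t|\le\xi_t. \tag{6}$$

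Start from a balanced $x$. Let $r$ be the least time in $[0,n]$ such that $|X_t|\ge K$ for all $r\le t<n$. Either $r=0$ or $|X_r|\le K+2$. Lemma 4 gives

$$|X_n(x)|\le2m+\max\Big\{|x|+\Xi_{0,n},\ K+2+\max_{0\le r\le n}\Xi_{r,n}\Big\}. \tag{7}$$

By the ergodic theorem, $\Xi_{r,n}=\alpha(n-r)+o(n)$ uniformly in $0\le r\le n$. Hence $\limsup|X_n|/n\le\max(\alpha,0)$, and we may let $\alpha\to\gamma$.

For the lower bound, Lemma 1 and (2) give $|X_n(x)|\ge D^R_{0,n}-|x|$ for every $R$. This proves (a).

If $\gamma<0$, choose $m,k$ with $\alpha<0$ and set

$$Z_n=2m+K+2+\sup_{r\le n}\Xi_{r,n}.$$

This sequence is stationary, and it is finite by the ergodic theorem. Part (b) follows from (7), from its time shifts, and from $\Xi_{0,n}\to-\infty$.

### Part (c): sufficiency

Let $\gamma<0$ and choose $m,k$ with $\alpha<0$. By (6), $\mathbb E|X_m(x)|-|x|\le m\alpha$ when $|x|\ge K$. Increments are bounded. So for small $\theta>0$ there is $\beta<1$ with

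$$\mathbb Ee^{\theta|X_m(x)|}\le\beta e^{\theta|x|}\qquad(|x|\ge K).$$

Thus the hitting time of the finite set $\{|x|<K\}$ has an exponential tail.

By Lemma 2, $\Delta\le\gamma<0$, so NCond holds. By Lemma 3, from that finite set $\emptyset$ is reached within a fixed number of steps with probability bounded below. Repeating such attempts shows that $\tau=\min\{n\ge1:X_n=\emptyset\}$ has an exponential tail from every balanced state.

The model is therefore stable. By the cycle formula its stationary law satisfies $\pi(|x|>2j)\le\mathbb E_\emptyset[\tau;\tau>j]$, which decays exponentially.

### Part (c): necessity

Suppose the model is stable, with stationary law $\pi$. Then NCond holds, so $\pi(\emptyset)>0$ by Lemma 3. Fix a ray $R$ and an integer $p>1/\pi(\emptyset)$. Run the chains started from $x_j=j\mathbf 1_R$, for $1\le j\le p$, on the same input.

The Cesàro averages of $\sum_{j}\mathbb P(X_t(x_j)=\emptyset)$ tend to $p\,\pi(\emptyset)>1$. So there are $t\ge1$ and $j<k$ for which the event

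$$F=\{X_t(x_j)=X_t(x_k)=\emptyset\}$$

has positive probability.

Let $\sigma_0=0$, and let $\sigma_i$ be the time of the $(it)$-th return to $\emptyset$ of the chain started from $\emptyset$. Then $\sigma_1\ge t$ and $\mathbb E\sigma_1<\infty$. By (2), $D^R_{0,\sigma_1}\le0$ always.

On $F$, the chains from $x_j$ and $x_k$ agree from time $t$ on. Lemma 1 then gives

$$|X_{\sigma_1}(x_k)|=\operatorname{dist}\big(X_{\sigma_1}(x_j),X_{\sigma_1}(\emptyset)\big)\le j|R| .$$

So $D^R_{0,\sigma_1}\le(j-k)|R|<0$ on $F$, and hence $\mathbb ED^R_{0,\sigma_1}<0$.

The pairs $(\sigma_i-\sigma_{i-1},\,D^R_{\sigma_{i-1},\sigma_i})$ are i.i.d. and integrable. By (3) and the law of large numbers,

$$\gamma_R=\lim_{i\to\infty}\frac{D^R_{0,\sigma_i}}{\sigma_i}\le\frac{\mathbb ED^R_{0,\sigma_1}}{\mathbb E\sigma_1}<0 .\qquad ∎$$

## 4. FIFO and RANDOM: proof of Theorem 2

For these policies, saturating a class simply removes it and its neighbours from the system. This permits an induction on the set of classes.

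For $W\subseteq V$, the *$W$-input* is obtained by deleting every arrival whose class is outside $W$. It is stationary and ergodic. We mark the corresponding quantities with a superscript $W$. Its states need not be balanced, but Lemma 1 still applies.

The proof of Theorem 1(a) used balance only to ensure that each visited state of size at least $K$ contains some $k\mathbf 1_R$. For the $W$-input started from $\emptyset$, the singletons of $W$ have this property. The same proof therefore gives

$$\rho(W):=\lim_n\frac{|X^W_n(\emptyset)|}n=\max\Big(0,\ \max_{v\in W}\gamma^W_{\{v\}}\Big). \tag{8}$$

Let $R\subseteq W$ be a singleton or a ray. Fix $n$ and the input, and start from $k\mathbf 1_R$ with $k$ large. During the first $n$ steps the following statements hold.

* **Every arrival in $N(R)$ is matched with an item of $R$.** For FIFO this holds because the initial items are the oldest and do not run out. For an unbounded index policy it holds because the queues of $R$ have length at least $k-n$, while all others have length at most $n$.
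* **Every arrival in $R$ joins the buffer.** No item of $N(R)$ waits, and one arriving in the same batch is matched in the buffer.
* **The other items evolve as under the $(W\setminus N[R])$-input started from $\emptyset$.** They are incompatible with $R$, so by (C1) the items of $R$ do not affect their choices.

Therefore

$$D^{R,W}_{0,n}=A_n(R)-A_n(N(R)\cap W)+\big|X_n^{W\setminus N[R]}(\emptyset)\big|,$$

and so

$$\gamma^W_R=\lambda(R)-\lambda(N(R)\cap W)+\rho(W\setminus N[R]). \tag{9}$$

We claim that

$$\rho(W)=\max\{\lambda(J)-\lambda(N(J)\cap W):\ J\subseteq W\text{ independent, possibly empty}\}. \tag{10}$$

This is trivial for $W=\emptyset$. Assume it for all proper subsets of $W$.

The independent sets $I$ with $R\subseteq I\subseteq W$ are exactly the sets $R\cup J$, where $J$ is an independent subset of $W\setminus N[R]$. For such a set, $N(I)\cap W$ is the disjoint union of $N(R)\cap W$ and $N(J)\cap(W\setminus N[R])$. So (9) and the induction hypothesis give

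$$\gamma_R^W=\max\{\lambda(I)-\lambda(N(I)\cap W):\ R\subseteq I\subseteq W,\ I\text{ independent}\}. \tag{11}$$

Inserting (11) for singletons into (8) proves (10) for $W$, which completes the induction.

Now (11), with $W=V$ and $R$ a ray, says that $\gamma_R=\Delta_R$. The remaining assertions follow from Theorem 1 and Lemma 2. ∎

## 5. Priorities: proof of Theorem 3

Priority decisions depend only on which queues are nonempty, and a queue loses at most one item per step. Hence

$$D^R_{0,n}=|X_n(n\mathbf 1_R)|-n|R|,\qquad P^R_n=\mathbb ED^R_{0,n}.$$

Part (a) follows from Theorem 1(c). The lower bound in (b) is the definition of $\gamma_R$.

For the upper bound we use a theorem of Kohlberg and Neyman [9]: *if $\Phi$ is a non-expansive self-map of a convex subset of a normed space, then for every $z_0$ in that set,*

$$\lim_{j\to\infty}\frac{\|\Phi^j(z_0)\|}{j}=\inf_z\|\Phi(z)-z\| .$$

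Below, $\|\cdot\|$ is the $\ell^1$ norm.

**Step 1: the saturated chain.** Let $\mathcal Y$ be the set of states supported in $V'=V\setminus N(R)$. Define a chain $Y_n(y)$ on $\mathcal Y$ by adding $\mathbf 1_R$ to the state before each ordinary step. Its one-step maps are non-expansive. It makes the same decisions as the saturated system, so $\|Y_n(0)\|=D^R_{0,n}+n|R|$. Therefore

$$\mathbb E\|Y_n(0)\|/n\to\rho:=\gamma_R+|R| .$$

Fix $m$. Changing one batch changes $Y_m(y)$ by at most 4 in $\ell^1$, hence also in $\ell^2$. By the Efron–Stein inequality, the variances of the coordinates of $Y_m(y)$ sum to at most $8m$. By Cauchy–Schwarz,

$$\mathbb E\|Y_m(y)-\mathbb EY_m(y)\|\le\delta:=\sqrt{8dm}\qquad(y\in\mathcal Y). \tag{12}$$

**Step 2: a deterministic map.** Define $\kappa:\mathbb N^{V'}\to\mathcal Y$ by going through the edges $ab$ inside $V'$ in a fixed order and subtracting $\min(y(a),y(b))$ from both ends. Each operation replaces the pair of coordinates by the positive and negative parts of their difference. So $\kappa$ is non-expansive, and it fixes $\mathcal Y$.

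Let $\zeta$ be uniform on $[0,1)$. For $z\in\mathbb R_+^{V'}$ put

$$\Phi(z)=\mathbb E\,Y_m\big(\kappa(\lfloor z+\zeta\mathbf 1\rfloor)\big).$$

Since $\mathbb E|\lfloor a+\zeta\rfloor-\lfloor b+\zeta\rfloor|=|a-b|$, this is a non-expansive self-map of $\mathbb R_+^{V'}$. On $\mathcal Y$ it equals $\mathbb EY_m$. By (12), the Markov property and induction,

$$\mathbb E\|Y_{jm}(0)-\Phi^j(0)\|\le j\delta. \tag{13}$$

Hence $\lim_j\|\Phi^j(0)\|/j\le\rho m+\delta$. By the Kohlberg–Neyman theorem there is a $z$ with

$$\|\Phi(z)-z\|\le\rho m+\delta+1 .$$

**Step 3: moving $z$ near the origin.** By (12), some $y\in\mathcal Y$ lies within $\delta$ of $\Phi(\lfloor z\rfloor)$, hence within $\delta+d$ of $\Phi(z)$. Then

$$\|\Phi(y)-y\|\le\|\Phi^2(z)-\Phi(z)\|+2(\delta+d)\le\rho m+3\delta+2d+1 .$$

A queue of length at least $m$ is nonempty before each of the next $m$ steps. So truncating the coordinates of $y$ at $m$ does not change $\Phi(y)-y$, and we may assume $\|y\|\le dm$.

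Non-expansiveness gives $\|\Phi^k(0)\|\le2\|y\|+k\|\Phi(y)-y\|$. Together with (13), this yields

$$P^R_{km}\le km\,\gamma_R+2dm+k(4\delta+2d+1).$$

Take $m=k^2$ and $n=k^3$. Since $d\ge2$, the error term is at most $(2d+8d+3d)k^2=13\,d\,n^{2/3}$. This proves the inequality in (b).

**Step 4: the algorithms.** Changing one batch changes $D^R_{0,n}$ by at most 4. The bounded-differences inequality gives

$$\mathbb P\big(|D^R_{0,n}-P^R_n|\ge\varepsilon n/2\big)\le2e^{-\varepsilon^2n/32}.$$

There are at most $d^2$ rays. It therefore suffices to simulate each saturated system once, for a cube number of steps $n=O\big((d/\varepsilon)^3+\varepsilon^{-2}\log(d/\eta)\big)$. This completes (b).

For rational $\mu$, each $P^R_n(\mu)$ can be computed exactly. So (b) encloses $\gamma$ in computable intervals whose lengths tend to 0. These determine the sign of $\gamma$ unless $\gamma=0$.

The set $\{\gamma=0\}$ is closed by (4). To see that it is null, note that a ray $R$ is itself a possible batch. Write $\mu$ as the mixture of the point mass at $R$, with weight $t<1$, and a law $\nu$ with $\nu(R)=0$. In the saturated system, the batch $R$ adds $|R|$ items and affects no decision. Hence

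$$\gamma_R(\mu)=t|R|+(1-t)\gamma_R(\nu).$$

For each $\nu$ this vanishes for at most one $t$. By Fubini's theorem $\{\gamma_R=0\}$ is null, and (c) follows. ∎

**Example.** Take the NN graph, which is the path $3,1',2,2',1,3'$, with the priorities of [4, Section 6]. Assume NCond and full support. For each ray other than $\{3,3'\}$, the set $V\setminus N[R]$ spans no edge, so $\gamma_R=\Delta_R<0$. For $R=\{3,3'\}$, the saturated chain is the birth-and-death chain solved in [4].

So the model is stable exactly when the drift computed there is negative. For independent arrivals with common marginal $(x,y,z)$, the stability region is NCond together with

$$x(2yz+z^2-x^2)+2y(1-y)(z-x)<0 .$$

## 6. All policies: proof of Theorem 4

In this section states are queue-length vectors. Every move $y\to y'\in M(y,b)$ is made by some priority policy, namely one that ranks the chosen classes first. Applying that policy to another state $x$, Lemma 1 gives:

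$$\text{for each }y'\in M(y,b)\text{ there is }x'\in M(x,b)\text{ with }\|x'-y'\|\le\|x-y\|. \tag{14}$$

Hence $T$ preserves 1-Lipschitz functions. It is also monotone and commutes with adding constants.

In particular $T^n\ell-\ell$ is nonincreasing in each coordinate. The condition SCond of [4] says that $T\ell-\ell<0$ on all nonempty balanced states. It is thus equivalent to $\mathrm{SCond}_1$.

**(ii) ⇒ (i).** A balanced state with $|x|\ge2dn$ contains some $n\mathbf 1_R$. Under any Markov policy,

$$\mathbb E|X_n(x)|-|x|\le T^n\ell(x)-|x|\le Q_n^R<0 .$$

By Foster's criterion, the finite set $\{|x|<2dn\}$ is hit in finite mean time. Lemma 2 gives NCond, so by Lemma 3 the state $\emptyset$ is reachable from that set. Hence $\emptyset$ is hit in finite mean time.

**(i) ⇒ (iii).** Put $h_0=\ell$ and $h_{j+1}=\min(\ell,Th_j)$. These functions are nonnegative and 1-Lipschitz, and $h_j\ge\ell-2j$. They decrease to a limit $h$ satisfying $h=\min(\ell,Th)$. In particular $Th\ge h$ and $h(\emptyset)=0$.

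Consider the Markov policy that always moves to a maximizer of $h$ in $M(x,b)$. Under it, $h(X_n)$ is a submartingale with bounded increments. By (i), the hitting time of $\emptyset$ has finite mean. Optional stopping gives $h(x)=0$ for every balanced $x$.

Choose $k\ge1$ with $h_k(\mathbf 1_R)\le1/2$ for all rays. Every nonempty balanced $x$ contains some $\mathbf 1_R$, so the Lipschitz property gives $h_k(x)\le|x|-1/2$. Put

$$\varepsilon=\frac1{4k},\qquad g=\min_{0\le j\le k}(h_j+j\varepsilon).$$

Then $\ell-2k\le g\le\ell$.

At a nonempty balanced $x$ we have $g(x)\le|x|-1/4$. A minimizing index $j$ therefore has $h_j(x)<|x|$. This forces $j\ge1$ and $h_j(x)=Th_{j-1}(x)$. Hence

$$Tg(x)\le Th_{j-1}(x)+(j-1)\varepsilon=g(x)-\varepsilon .$$

**(iii) ⇒ (ii).** Every successor of a state $x\ge n\mathbf 1_R$ contains $(n-1)\mathbf 1_R$. By induction, $T^ng(x)\le g(x)-n\varepsilon$ for balanced $x\ge n\mathbf 1_R$. So

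$$Q^R_n\le2\sup|g-\ell|-n\varepsilon,$$

which is negative for large $n$. ∎

## 7. The classification: proof of Theorem 5

### Necessity

Suppose $G$ fails the stated condition. We first choose a walk $v,u,a,b,w,z$. In the bipartite model, take a forbidden path.

In the general model we use Olariu's theorem [17]: *a connected graph with no induced paw is triangle-free or complete multipartite.* A shortest odd cycle is induced, and a cycle of length at least 7 contains an induced six-vertex path. So $G$ contains one of the following induced subgraphs:

* a path on six vertices, which we take as the walk;
* a 5-cycle, which we traverse with $z=v$;
* a paw with pendant vertex $v$ and triangle $u,a,b$, which we traverse with $w=u$ and $z=v$.

In every case $I=\{v,z\}$ is independent. Within the walk, the neighbours of $I$ are $u,w$, and the neighbours of $a$ are $u,b$. Take a priority policy in which $u$ and $w$ prefer $a$ and $b$, where compatible, to all other classes.

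In the general model, let $\mu^0$ be the law of a uniformly chosen term of the walk. In the bipartite model, let $\mu^0$ be uniform on the batches $\{w,u\}$, $\{a,z\}$ and $\{v,b\}$. In both cases its rates satisfy $\lambda^0(I)=\lambda^0(N(I))$.

Start from $\emptyset$ under $\mu^0$. Three consecutive batches containing $w$, $a$ and $u$, in that order, force a match between $\{u,w\}$ and $\{a,b\}$. Indeed, if a $b$ is waiting, the arriving $w$ takes it. Otherwise the arriving $a$ either takes a waiting $u$, or waits and is taken by the arriving $u$.

Each block of three steps has this form with probability at least $6^{-3}$. By (5),

$$\mathbb E_{\mu^0}|X_n|\ge\mathbb E_{\mu^0}M^I_n\ge6^{-3}\lfloor n/3\rfloor .$$

Let $\mu^1$ be proportional to the degrees in the general model, and uniform on $E$ in the bipartite model. Put $\mu=(1-\varepsilon)\mu^0+\varepsilon\mu^1$. For small $\varepsilon>0$, (4) shows that $\mathbb E_\mu|X_n|$ grows linearly. By Theorem 1, $\gamma>0$ and the policy is unstable.

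It remains to check NCond for $\mu$. The vector $\lambda^0$ is proportional to the sum of the indicators of the edges $vu$, $ab$ and $wz$. So $\lambda=\sum_{e\in E}c_e\mathbf 1_e$ with all $c_e>0$.

For a nonempty independent set $J$, it follows that $\lambda(N(J))>\lambda(J)$ unless every edge meeting $N(J)$ also meets $J$. In that exceptional case, connectedness makes $J$ one side of a bipartition of $G$. This is impossible when $G$ is non-bipartite, or when $J$ meets both $C$ and $S$. Hence $\Delta<0$.

### Sufficiency in (b)

If $G$ is complete multipartite and $J$ is the part containing $v$, then $Q_1^{\{v\}}=\lambda(J)-\lambda(N(J))$. So NCond implies $\mathrm{SCond}_1$, and Theorem 4 applies.

### Sufficiency in (a)

Let $G$ be bipartite with no forbidden path. Let $I$ be a nonempty independent set and $H=V\setminus N[I]$. Call a vertex of $H$ *exposed* if it has a neighbour in $N(I)$.

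We first show that *in each component of $G[H]$, all exposed vertices lie on the same side.* Otherwise, let $a_1,\dots,a_{2p}$ be a shortest path in $G[H]$ between two exposed vertices on opposite sides. Choose $u\in N(I)$ adjacent to $a_1$, and $v\in I$ adjacent to $u$.

* If $p\ge2$, then $v\,u\,a_1a_2a_3a_4$ is forbidden.
* If $p=1$, choose $w\in N(I)$ adjacent to $a_2$, and $z\in I$ adjacent to $w$. Then $v\,u\,a_1a_2\,w\,z$ is forbidden.

Let $J$ consist of $I$ and, from each component of $G[H]$, a side containing all its exposed vertices. Then $J$ is independent.

Start from $n\mathbf 1_I$ and make arbitrary greedy choices. During the first $n$ steps, no item of $N(I)$ waits. Each arriving one is matched with a waiting item, whose class is in $I$ or is exposed. All other matches take place within a component of $G[H]$. So every match involves $J$. By (5),

$$|X_r|-|X_0|\le A_r(J)-A_r(N(J))+2X_r(H)\qquad(0\le r\le n). \tag{15}$$

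Let $\overline D^I_{r,t}$ be the largest value of $|X_t|-|X_r|$ over all sequences of greedy choices, when $X_r=(t-r)\mathbf 1_I$. By (14), it also bounds the increment of every trajectory with $X_r\ge(t-r)\mathbf 1_I$. We prove by downward induction on $|I|$ that, almost surely,

$$\limsup_{n\to\infty}\overline D^I_{0,n}/n\le\Delta_I. \tag{16}$$

If $H=\emptyset$, this follows from (15). Otherwise fix $\varepsilon>0$ and put

$$\xi_t=\max_{v\in H}\overline D^{I\cup\{v\}}_{t,t+m}.$$

We have $\Delta_{I\cup\{v\}}\le\Delta_I$ and $|\xi_0|\le 2m$. So the induction hypothesis and Fatou's lemma give $\mathbb E\xi_0\le m(\Delta_I+\varepsilon)$ for some $m$, which we fix.

Consider any trajectory from $n\mathbf 1_I$, with $n>m$. Let $r$ be the least time in $[0,n-m]$ such that $X_t(H)\ge dm$ for all $r\le t<n-m$. Then $X_r(H)\le dm+2$.

For $r\le t<n-m$, the state $X_t$ contains $m\mathbf 1_{I\cup\{v\}}$ for some $v\in H$. Hence $|X_{t+m}|-|X_t|\le\xi_t$. By (15) and Lemma 4,

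$$|X_n|-|X_0|\le A_r(J)-A_r(N(J))+\frac1m\sum_{t=r}^{n-m-1}\xi_t+2(dm+2)+4m .$$

By the ergodic theorem, the right side is at most $n(\Delta_I+\varepsilon)+o(n)$, uniformly in $r$. This proves (16).

Under NCond, (16) and Fatou's lemma give $Q^R_n\le\mathbb E\overline D^R_{0,n}<0$ for all rays and all large $n$. By Theorem 4, every Markov policy is stable. ∎

## 8. What remains open

Match the Shortest is not consistent. Theorems 4 and 5 give sufficient conditions for its stability, but they do not determine its exact region. For priority policies, laws with $\gamma=0$ are unstable by Theorem 1, but I do not know whether they can be recognized algorithmically. For ergodic input, Theorem 1(b) gives a stationary upper bound and does not assert uniqueness of a stationary regime.
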